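\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Xc}{\check X}
\newcommand{\inv}{^{-1}}
\newcommand{\Mir}{\operatorname{Mir}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}[1]{\llbracket #1\rrbracket}
\newcommand{\pa}[1]{\langle #1\rangle}

\title{Schubert classes as Pl\"ucker coordinates on the mirror of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Grassmannians and quadrics, mirror symmetry is known to turn Schubert classes into Pl\"ucker coordinates of the Langlands dual flag variety. We determine what it does to the Schubert classes of an arbitrary homogeneous space $X=G^\vee/P^\vee$. Firstly, every equivariant Schubert class is represented in the Gauss--Manin system of Rietsch's mirror by a linear form in the Pl\"ucker coordinates. We give explicit equations for this form, and a closed formula for a representative by divided difference operators. Secondly, for a large class of Weyl group elements we obtain a positive formula: it is the Andersen--Jantzen--Soergel--Billey subword sum, with Lusztig coordinates in place of roots. This class contains all fully commutative elements in simply laced type, and all Schubert classes of all cominuscule spaces. Finally we deduce constant term formulas for descendant invariants with an arbitrary Schubert insertion.
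\end{abstract}

\maketitle

\section{Introduction}

Let $X=G^\vee/P^\vee$ be a projective homogeneous space of a simple complex group, and let $G$ be the Langlands dual group. Rietsch's mirror \cite{Rie08} is a function $\W$ on an open subset $\Xc$ of the dual flag variety $G/P_-$, together with a volume form $\omega$. The geometric Satake correspondence suggests coordinates for it. The minimal embedding $G/P_-\subset\PP(V)$ has for $V$ the intersection cohomology of an affine Schubert variety whose open orbit retracts onto $X$. If $X$ is cominuscule then $V=H^*(X)$, and the Pl\"ucker coordinates $p_w$ carry the same labels as the Schubert classes $\sigma_w$. For Grassmannians \cite{MR} and quadrics \cite{PR,PRW} this labelling \emph{is} mirror symmetry: the map $\sigma_w\mapsto[p_w\,\omega]$ embeds the Dubrovin connection into the Gauss--Manin system of $\W$.

For general $X$, Chow \cite{Chow} proved that there is an isomorphism $\Mir$ from the equivariant Gauss--Manin system to the equivariant Dubrovin connection. To write down a flat section one also needs the forms which represent the Schubert classes. Li, Rietsch, Yang and Zhang \cite{LRYZ} remark that Chow's isomorphism is not explicit enough, and they ask for the preimages of the Schubert classes already in the Jacobi ring in type $A$. We answer this question for every $X$, equivariantly and in the Gauss--Manin system.

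\subsection{Schubert classes in the Gauss--Manin system}
Write $\lambda$ for the equivariant parameters.

\begin{theo}\label{t:A}
For every $X$ and every $w\in W^P$ there is a linear form $P_w$ in the Pl\"ucker coordinates of $G/P_-$, with coefficients in $\C[\lambda,\hbar]$ and independent of $q$, such that
\[
\Mir[P_w\,\omega]=\sigma_w .
\]
One may take for $P_w$ any polynomial solution of the explicit linear system \eqref{e:system}. A representative of $\sigma_w$ is also given by the closed formula \eqref{e:closed}, which applies divided difference operators to functions on $G/U_+$.
\end{theo}

Neither representative has poles in $\lambda$ or $\hbar$. Both can therefore be specialised to ordinary quantum cohomology.

\subsection{Lusztig coordinates}
Choose a reduced word $(i_1,\dots,i_N)$ for the longest element $w^P$ of $W^P$. The elements $x_{i_1}(a_1)\cdots x_{i_N}(a_N)$ with $a_k\in\C^*$ form an open torus in $\Xc$, the \emph{Lusztig torus}. Call $w$ \emph{braid-free} if no reduced word for $w$ has consecutive letters $i,j,i$ with $\pa{\alpha_j,\alpha_i^\vee}=-1$, where the $\alpha_i$ are the simple roots of $G$. In simply laced type these are the fully commutative elements. In type $A$ they are the $321$-avoiding permutations.

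\begin{theo}\label{t:B}
Let $X$ be arbitrary and let $w\in W^P$ be braid-free of length $l$. Then
\begin{equation}\label{e:billey}
p_w=\sum_{\substack{k_1<\dots<k_l\\ s_{i_{k_1}}\cdots s_{i_{k_l}}=w}}a_{k_1}\cdots a_{k_l}
\end{equation}
is a linear form in the Pl\"ucker coordinates which does not depend on the reduced word, and $\Mir[p_w\,\omega]=\sigma_w$.
\end{theo}

If each $a_k$ is replaced by the root $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee$ of $G^\vee$, then \eqref{e:billey} becomes the formula of \cite{AJS,Bil} for the restriction of $\sigma_w$ to the fixed point $w^P$. Theorem~\ref{t:B} says that the same polynomial gives the whole class, with no corrections in $q$, $\lambda$ or $\hbar$.

\begin{cor}\label{c:comin}
If $X$ is cominuscule, then every $w\in W^P$ is braid-free and the $p_w$ are exactly the Pl\"ucker coordinates. So $\sigma_w\mapsto[p_w\,\omega]$ is an isomorphism from the equivariant Dubrovin connection to the equivariant Gauss--Manin system.
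\end{cor}

For the quadric $Q_3$ and the word $(1,2,1)$ we get $a_1+a_3$, $a_2a_3$ and $a_1a_2a_3$, as in \cite{PR}. For the Lagrangian Grassmannian $LG(3,6)$ and the word $(3,2,3,1,2,3)$ we get, with strict partitions as labels,
\begin{gather*}
p_1=a_1+a_3+a_6,\qquad p_2=a_2a_3+a_2a_6+a_5a_6,\qquad p_3=a_4a_5a_6,\\
p_{21}=a_1a_2a_3+a_1a_2a_6+a_1a_5a_6+a_3a_5a_6,\\
p_{31}=(a_1+a_3)p_3,\qquad p_{32}=a_2a_3p_3,\qquad p_{321}=a_1a_2a_3p_3 .
\end{gather*}

\subsection{Quantum cohomology}
At $\hbar=0$ the map $\Mir$ is a ring isomorphism from the Jacobi ring to quantum cohomology. The two theorems therefore give the preimages of the Schubert classes asked for in \cite{LRYZ}. Moreover every polynomial identity among the $p_w$ holds among the $\sigma_w$ in equivariant quantum cohomology. For instance the Pl\"ucker relation in the last example gives
\[
\sigma_{321}-\sigma_1\star\sigma_{32}+\sigma_2\star\sigma_{31}-\sigma_3\star\sigma_{21}=0 .
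\]

\subsection{Flat sections and descendant invariants}
Set $\lambda=0$ and let $\{\sigma^w\}$ be the Poincar\'e dual basis. By Theorem~\ref{t:A}, for each compact cycle $\Gamma$ in $\Xc$ the function
\[
S_\Gamma=\sum_{w\in W^P}\Big(\int_\Gamma e^{\W/\hbar}P_w\,\omega\Big)\sigma^w
\]
solves $\hbar q_j\partial_{q_j}S_\Gamma=\sigma_{s_j}\star S_\Gamma$. On the Lusztig torus the superpotential has the form $\W=\sum_ka_k+\sum_jq_jF_j$, with Laurent polynomials $F_j$. Write $\CT$ for the constant term in the $a_k$.

\begin{cor}\label{c:desc}
Let $d\neq0$ be an effective class and suppose that $k=\deg q^d-\ell(w)-1\geq0$. Then
\[
\pa{\sigma_w,\psi^k\pt}_{0,2,d}=\CT\Big(P_w|_{\lambda=0,\,\hbar=1}\cdot e^{a_1+\dots+a_N}\prod_j\frac{F_j^{d_j}}{d_j!}\Big).
\]
If $w$ is braid-free, $P_w$ may be replaced by \eqref{e:billey}.
\end{cor}

The $F_j$ have nonnegative coefficients \cite{BK}, so for braid-free $w$ this formula involves no cancellation. For the remaining $w$ our representatives are explicit, but we do not claim that they are positive or unique.

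\section{Overview of earlier results}

\noindent{\bf Pl\"ucker coordinate mirrors.} Superpotentials in Pl\"ucker coordinates were found for Grassmannians \cite{MR}, quadrics \cite{PR,PRW}, Lagrangian Grassmannians \cite{PR13}, all cominuscule spaces \cite{SW}, and flag varieties of type $A$ \cite{LRYZ}. The first three papers also prove $\sigma_w\mapsto[p_w\,\omega]$, by computations in cluster charts. To our knowledge Corollary~\ref{c:comin} is new for Lagrangian Grassmannians, spinor varieties and the two exceptional spaces. At the level of rings in type $A$, determinantal formulas for special Schubert classes appear in work of Peterson \cite{Pet}, Kirillov \cite{Kir} and Rietsch \cite{Rie03}.

\medskip
\noindent{\bf The mirror isomorphism.} Lam and Templier \cite{LT} proved the mirror conjecture for minuscule $X$, and Chow \cite{Chow} proved it in general. We use Chow's theorem and do not reprove it. His proof passes through the homology of the affine Grassmannian, using \cite{BF,LS,GMP}. Together with localisation, it expresses $\sigma_w$ by the formula \eqref{e:loc} below, whose coefficients have poles at $\lambda=\hbar=0$. Combined with \cite{Gin}, it also leads one to expect that linear representatives exist. Our contribution in Theorem~\ref{t:A} is the explicit pole-free formulas, with a direct proof. Theorem~\ref{t:B} does not use the affine Grassmannian.

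\medskip
\noindent{\bf Methods.} The space $H$ of Section~\ref{s:borel} is a localised form of the Whittaker reduction in \cite{BF}, and the Casimir computation there is the familiar one for the quantum Toda lattice. The reflections of Section~\ref{s:weyl} are modelled on embeddings of Verma modules. Chow \cite{ChowG} used a birational Weyl group action for a related purpose. The comparison at $\hbar=\infty$ in Section~\ref{s:crit} goes back to Givental \cite{Giv}, and generating functions in the nil-Coxeter algebra to Fomin and Stanley \cite{FS}.

\section{Plan of the paper}

Section~\ref{s:setup} defines the two connections and states Chow's theorem. In Section~\ref{s:borel} we reduce each Pl\"ucker coordinate, modulo exact forms, to a combination of torus characters. Section~\ref{s:crit} characterises the Schubert classes by their divided differences and one order of vanishing in $q$. In Section~\ref{s:weyl} we compute the divided differences on the mirror. Theorems~\ref{t:B} and~\ref{t:A} are then proved in Sections~\ref{s:B} and~\ref{s:A}, and Corollary~\ref{c:desc} in Section~\ref{s:flat}. The last section works out the flag variety of $\C^3$.

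\section{The $A$-model and $B$-model connections}\label{s:setup}

\subsection{Notation}
We take $G$ simply connected, with opposite Borel subgroups $B_\pm=TU_\pm$, Weyl group $W$, weight lattice $\Lambda$ and Chevalley generators $e_i,f_i$ for $i\in I$. The fundamental weights and coweights are $\omega_i$ and $\omega_i^\vee$, their sums are $\rho$ and $\rho^\vee$, and $\hgt\nu=\pa{\nu,\rho^\vee}$. Put
\[
x_i(a)=\exp(ae_i),\qquad y_i(a)=\exp(af_i),\qquad \dot s_i=x_i(-1)y_i(1)x_i(-1),
\]
and define $\dot w$ using a reduced word. Let $e_i^*$ and $f_i^*$ be the standard additive characters of $U_+$ and $U_-$, and let $\chi=\sum_ie_i^*$.

The parabolic $P^\vee$ is given by a subset $J\subsetneq I$. Its Weyl group $W_P$ has longest element $w_P$, and $W^P$ is the set of minimal representatives of $W/W_P$. We put $z=w_Pw_0=(w^P)\inv$.

The equivariant parameter is $\lambda\in\mathfrak t^*$, and $\lambda_i=\pa{\lambda,\alpha_i^\vee}$. Let $S=\C[\mathfrak t^*][\hbar]$, with fraction field $K$. There is a quantum parameter $q_j$ for each $j\notin J$. For $\nu\in\Lambda$ we write $q^\nu=\prod_{j\notin J}q_j^{\pa{\nu,\omega_j^\vee}}$. This lies in $\OO=\C[q_j^{\pm1/n_G}]$, where $n_G$ is the order of the centre of $G$. The $\lambda_i$ and $\hbar$ have degree one, and
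\begin{equation}\label{e:deg}
\deg q^\nu=\hgt\nu+\hgt w_P\nu=\sum_\beta\pa{\nu,\beta^\vee},
\end{equation}
where $\beta$ runs over the positive roots outside the Levi subgroup. In particular $\deg q_j>0$.

\subsection{The $A$-model}
Let $M=H^*_{T^\vee}(X)[\hbar]\otimes\OO$. It is a free graded $S\otimes\OO$-module on the Schubert classes $\sigma_w$, $w\in W^P$, where $\deg\sigma_w=\ell(w)$. The Dubrovin connection is
\[
\nabla_j=\hbar q_j\partial_{q_j}+(\sigma_{s_j}-\pa{\lambda,\omega_j^\vee})\star,\qquad j\notin J.
\]
The divisor class here is $G^\vee$-equivariant, and it restricts to $-\pa{\lambda,w\omega_j^\vee}$ at the fixed point $w$. So the left action of $W$ on $M$, which is $\OO$-linear and semilinear over $S$, commutes with the $\nabla_j$. The operators $\partial_i=(1-s_i)/\lambda_i$ satisfy
\begin{equation}\label{e:dd}
\partial_i\sigma_w=\begin{cases}\sigma_{s_iw}&\text{if }s_iw<w,\\0&\text{otherwise;}\end{cases}
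\end{equation}
see for example \cite{MNS}.

\subsection{The $B$-model}
Let $U_L$ be generated by the $x_j(a)$ with $j\in J$. The affine space $Y=U_+/U_L$ is the big cell of $G/P_-$. It has a $U_+$-invariant volume form $du$. A function of $T$-weight $\beta$ on $Y$ is given degree $\hgt\beta$. Let $\Delta_i(u)$ be the $i$-th principal minor of $u\dot z$, and put
\[
\Xc=\Big\{u\in Y:\prod_i\Delta_i(u)\neq0\Big\},\qquad \omega=\frac{du}{\prod_i\Delta_i}.
\]
Let $t=\prod_{j\notin J}\omega_j^\vee(q_j)$. For $u\in\Xc$ we factor
\begin{equation}\label{e:gauss}
ut\dot z=bn,\qquad b\in B_-,\ n\in U_+,\qquad\text{and set}\quad\W=\chi(u)-\chi(n).
\end{equation}
Both $b$ and $\W$ depend only on $uU_L$ and $q$. The map $u\mapsto b$ identifies $\Xc$ with $B_-\cap U_+t\dot zU_+$. This is the form of Rietsch's mirror used in \cite{LT,Chow,ChowG}, and $\omega$ is its volume form with simple poles along the boundary.

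Let $\gamma:B_-\to T$ be the projection. On $\Xc$ we have $\gamma^\nu=q^{z\nu}\prod_i\Delta_i^{\pa{\nu,\alpha_i^\vee}}$. Since $\Delta_i$ has weight $\omega_i-z\omega_i$, formula \eqref{e:deg} shows that $\gamma^\nu$ has degree zero.

The Gauss--Manin system, or Brieskorn lattice, is
\[
\GG=\Omega^N(\Xc)\otimes S\otimes\OO\ \big/\ \big(\hbar d+(d\W-\pa{\lambda,d\log\gamma})\wedge\big)\big(\Omega^{N-1}(\Xc)\otimes S\otimes\OO\big).
\]
Its connection is obtained by differentiating $\varphi\,e^{\W/\hbar}\gamma^{-\lambda/\hbar}$:
\[
\nabla_j[\varphi\,\omega]=\big[\big(\hbar q_j\partial_{q_j}\varphi+\varphi\,q_j\partial_{q_j}\W-\pa{z\lambda,\omega_j^\vee}\varphi\big)\omega\big].
\]

\begin{theo}[{\cite[Theorem 1.2]{Chow}}]\label{t:chow}
There is a graded $S\otimes\OO$-linear isomorphism $\Mir:\GG\to M$ which commutes with the $\nabla_j$ and sends $[\omega]$ to $1$. At $\hbar=0$ it is a ring isomorphism from the Jacobi ring to equivariant quantum cohomology.
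\end{theo}

Chow works with integral powers of $q$, and the statement above is a base change of his. We abbreviate $\cl\varphi=\Mir[\varphi\,\omega]$.

For $\nu\in\Lambda$ the operator
\begin{equation}\label{e:shift}
(T_\nu\varphi)(\lambda)=\gamma^\nu\varphi(\lambda-\hbar\nu)
\end{equation}
only shifts $\lambda$ in $\varphi\,e^{\W/\hbar}\gamma^{-\lambda/\hbar}$. It therefore induces an $\OO$-linear automorphism of $\GG\cong M$ which commutes with the $\nabla_j$.

\subsection{Pl\"ucker coordinates}
Let $\kappa=\sum_{j\notin J}\omega_j$, and let $V$ be the irreducible representation with lowest weight $-\kappa$. Its highest weight is $\mu=-w_0\kappa$. Fix a highest weight vector $v_+$ and put $v_-=\dot w_0v_+=\dot zv_+$. A covector $p\in V^*$ defines functions
\[
p(u)=\pa{p,uv_-}\ \text{ on }Y,\qquad\hat p(b)=\pa{p,bv_+}\ \text{ on }B_- .
\]
The functions $p(u)$ are the linear forms in the Pl\"ucker coordinates, where the lowest coordinate is normalised to be $1$. By \eqref{e:gauss},
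\begin{equation}\label{e:hat}
\hat p(b)=q^{-\kappa}p(u).
\end{equation}

\section{Functions on the Borel subgroup}\label{s:borel}

For $h\in\C[B_-][\lambda,\hbar]$ put $m_P(h)=\cl{h(b)}\in M$. In this section we find relations which $m_P$ satisfies for every $P$.

Extend $f_i^*$ to $B_-$ by $f_i^*(b)=f_i^*(b\gamma(b)\inv)$. A computation in $SL_2$ gives
\begin{equation}\label{e:sl2}
x_i(s)\,b=b_s\,x_i\Big(\frac{s\gamma^{-\alpha_i}}{1+sf_i^*}\Big),\qquad b_s\in B_-,\quad\gamma(b_s)=\alpha_i^\vee(1+sf_i^*)\,\gamma(b).
\end{equation}
Define $E_ih=\frac d{ds}h(b_s)|_{s=0}$ and
\[
D_i=\hbar E_i-(\lambda_i+\hbar)f_i^*-\gamma^{-\alpha_i}.
\]
To interpret $D_i$, extend $h$ to a formal expression on $B_-U_+$ by
\[
\tilde h(bn)=h(b)\,\gamma(b)^{-\lambda/\hbar-\rho}e^{-\chi(n)/\hbar}.
\]
Let $L_x$ denote differentiation along $g\mapsto\exp(sx)g$. Then \eqref{e:sl2} says that $\hbar L_{e_i}\tilde h=\widetilde{D_ih}$.

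\begin{lemma}\label{l:exact}
We have $m_P((D_i+1)h)=0$ for all $h$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the vector field on $Y$ generated by $u\mapsto x_i(s)u$. By \eqref{e:sl2},
\[
\zeta h=E_ih,\qquad\zeta\W=1-\gamma^{-\alpha_i},\qquad\zeta\log\gamma^\nu=\pa{\nu,\alpha_i^\vee}f_i^* .
\]
Since $du$ is invariant and $\prod_k\Delta_k=q^{-z\rho}\gamma^\rho$, the Lie derivative of $\omega$ is $-f_i^*\omega$. So the twisted differential of $\iota_\zeta(h\omega)$ is $((D_i+1)h)\,\omega$.
\end{proof}

Hence $m_P$ induces a $K$-linear map $m_P:H\to M\otimes_SK$, where
\[
H=(\C[B_-]\otimes K)\Big/\sum_i(D_i+1)(\C[B_-]\otimes K).
\]
The space $H$ does not depend on $P$.

Fix an invariant form on $\mathfrak g$, and put $f=\sum_i\frac12(\alpha_i,\alpha_i)f_i$. Then $(f,e_i)=1$ for all $i$. Let
\[
Q(\nu)=(\lambda,\nu)-\tfrac\hbar2(\nu,\nu),
\]
and let $\mathsf Q$ act by $Q(\nu)$ on the weight space $V_\nu$. The elements $Q(\nu)\in K$ are distinct and $f$ lowers weights. So $\mathsf Q+f$ is diagonalisable on $V\otimes K$. Write $v_+=\sum_\nu\mathbf v_\nu$, where $\mathbf v_\nu$ lies in the $Q(\nu)$-eigenspace. Explicitly,
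\begin{equation}\label{e:vnu}
\mathbf v_\nu=\operatorname*{Res}_{x=Q(\nu)}\ \sum_{k\geq0}\big((x-\mathsf Q)\inv f\big)^k\,\frac{v_+}{x-Q(\mu)} .
\end{equation}
This vector has components only in weights $\leq\nu$, and it vanishes unless $\nu$ is a weight of $V$.

\begin{prop}\label{p:expand}
The characters $\gamma^\nu$, $\nu\in\Lambda$, form a basis of $H$. For $p\in V^*$ we have
\[
\hat p=\sum_\nu\pa{p,\mathbf v_\nu}\,\gamma^\nu\quad\text{in }H .
\]
\end{prop}

\begin{proof}
We have $\C[B_-]=\bigoplus_\nu\C[U_-]\gamma^\nu$, and we grade $\C[U_-]$ by height. The operators $D_i^0=D_i+\gamma^{-\alpha_i}$ preserve each summand and raise the degree by one. Up to the factor $\hbar$, they are the action of the $e_i$ on a contragredient Verma module over $K$. Its parameter $\nu-\lambda/\hbar-\rho$ is generic, so this module is simple and is generated by $\gamma^\nu$. Thus an element $h$ of degree $k>0$ can be written as $\sum_iD_i^0h_i$, with $h_i$ of degree $k-1$. In $H$ it equals $\sum_i(\gamma^{-\alpha_i}-1)h_i$. By induction the $\gamma^\nu$ span $H$.

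Next consider the Casimir operator
\[
\sum_aL_{h_a}^2+2L_\rho+2\sum_{\beta>0}L_{e_\beta}L_{f_\beta},
\]
where $\{h_a\}$ is an orthonormal basis of $\mathfrak t\cong\mathfrak t^*$ and $(e_\beta,f_\beta)=1$. It preserves the space of expressions $\tilde h$ and commutes with the $L_{e_i}$, so it acts on $H$. On $H$ the operator $\hbar L_{e_i}$ is $-1$. Hence $L_{e_\beta}$ is zero on $H$ for non-simple $\beta$, being a commutator. If $h(t'b)=(t')^\eta h(b)$ for all $t'\in T$, then the first two terms act on $\tilde h$ by
\[
|\eta-\lambda/\hbar|^2-|\rho|^2=|\lambda/\hbar|^2-|\rho|^2-\tfrac2\hbar Q(\eta).
\]
After an affine rescaling we obtain an operator $\Omega$ on $H$ with $\Omega h=Q(\eta)h+L_fh$ for such $h$. In particular $\Omega\gamma^\nu=Q(\nu)\gamma^\nu$.

Both $E_i$ and $f_i^*$ vanish at $b=1$, so evaluation at $1$ is a well-defined functional on $H$. It takes the value $1$ on each $\gamma^\nu$. The $\gamma^\nu$ are therefore nonzero eigenvectors with distinct eigenvalues, and form a basis.

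Finally, write the class of the $V$-valued function $b\mapsto bv_+$ as $\sum_\nu v'_\nu\gamma^\nu$. The operator $\Omega$ acts on this function through $\mathsf Q+f$, so $(\mathsf Q+f)v'_\nu=Q(\nu)v'_\nu$. Evaluation at $1$ gives $\sum_\nu v'_\nu=v_+$. Hence $v'_\nu=\mathbf v_\nu$.
\end{proof}

\section{A criterion for recognising Schubert classes}\label{s:crit}

Let $\pt$ be the equivariant class of the base point of $X$, and write $A|_1$ for the restriction of a class $A$ to that point. We use one component of Givental's fundamental solution \cite{Giv}:
\[
\Pi(A)=\sum_{d\geq0}q^d\pi_d(A)=A|_1+\sum_{d>0}q^d\Big\langle A,\frac{\pt}{\hbar-\psi}\Big\rangle_{0,2,d}.
\]
Extended linearly over $K\otimes\OO$, it satisfies
\begin{equation}\label{e:Pi}
\Pi(\nabla_jA)=(\hbar q_j\partial_{q_j}-\pa{\lambda,\omega_j^\vee})\Pi(A).
\end{equation}
For $A\in H^*_{T^\vee}(X)$ write $\sigma_{s_j}\star A=\sum_dq^dA_{j,d}$. Then \eqref{e:Pi} is the recursion
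\begin{equation}\label{e:rec}
\pi_d(\hbar d_jA-\sigma_{s_j}\cup A)=\sum_{0<d'\leq d}\pi_{d-d'}(A_{j,d'}).
\end{equation}
It determines the $\pi_d$ from $\pi_0$. For $d\neq0$ it shows that $\pi_d(\sigma_w)$ is an element of $K$ which tends to zero as $\hbar\to\infty$.

\begin{lemma}\label{l:order}
For $\nu\in\Lambda$ we have $\Pi(\cl{\gamma^\nu})\in c\,q^\nu\big(1+\sum_jq_jK[[q]]\big)$ for some $c\in K^*$. In particular, for $P=B$ the map $m_B:H\to M\otimes_SK$ is injective.
\end{lemma}

\begin{proof}
We first claim that every $K\otimes\OO$-linear solution $\Pi'$ of \eqref{e:Pi} with values in $\OO\otimes K[[q]]$ is a $K$-multiple of $\Pi$. Let $q^d$ be a monomial of least degree occurring in the series $\Pi'(\sigma_w)$. Its coefficient $\pi'_d$ is a common eigenvector of the operators $\sigma_{s_j}\cup$, with eigenvalues $\hbar d_j$. The common eigenvalues of these operators are $\pa{\lambda,\omega_j^\vee-w\omega_j^\vee}$ for $w\in W^P$, each with multiplicity one. So $d=0$ and $w=1$, and $\pi'_0$ is a multiple of $\pi_0$. Subtract that multiple of $\Pi$. The same argument shows that the difference is zero.

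Let $T_\nu$ act on $K$ by $\lambda\mapsto\lambda-\hbar\nu$, and define $\Pi'$ by $\Pi(T_\nu A)=T_\nu(q^\nu\Pi'(A))$. Since $T_\nu$ commutes with the $\nabla_j$, the functional $\Pi'$ satisfies \eqref{e:Pi}. It is nonzero because $T_\nu$ is invertible. So it is a nonzero multiple of $\Pi$, and taking $A=1$ gives the first statement. For $P=B$ the leading monomials $q^\nu$ are distinct, which gives the second.
\end{proof}

\begin{prop}\label{p:crit}
Let $\mathcal S\subset W^P$ be a set containing $1$, such that $s_iw\in\mathcal S$ whenever $w\in\mathcal S$ and $s_iw<w$. For $w\in\mathcal S$ let $A_w\in M$ be homogeneous of degree $\ell(w)$. Suppose that
\begin{enumerate}
\item $A_1=1$;
\item $\partial_iA_w=A_{s_iw}$ if $s_iw<w$, and $\partial_iA_w=0$ otherwise;
\item for $w\neq1$, every monomial $q^d$ occurring in $\Pi(A_w)$ has $\deg q^d>\ell(w)$.
\end{enumerate}
Then $A_w=\sigma_w$ for all $w\in\mathcal S$.
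\end{prop}

\begin{proof}
We use induction on $\ell(w)$. Let $w\neq1$. By (2), \eqref{e:dd} and the inductive hypothesis, $C=A_w-\sigma_w$ is $W$-invariant. Write $C=\sum_dq^dC_d$ with $C_d\in H^*_{T^\vee}(X)[\hbar]$. Suppose that $C\neq0$, and choose $d$ with $C_d\neq0$ and $\deg q^d$ minimal. Homogeneity gives $\deg q^d\leq\ell(w)$.

The coefficient of $q^d$ in $\Pi(C)$ is $C_d|_1$. This is a nonzero polynomial in $\lambda$ and $\hbar$, because a $W$-invariant class which vanishes at one fixed point vanishes at all of them. On the other hand, by (3) this coefficient is minus the coefficient of $q^d$ in $\Pi(\sigma_w)$. The latter is zero if $d=0$ or $d$ is not effective, and it tends to zero as $\hbar\to\infty$ otherwise. This is a contradiction.
\end{proof}

\section{The Weyl group action on the mirror}\label{s:weyl}

Let $R=\C[G/U_+]\subset\C[B_-]$. It is spanned by the matrix coefficients $\pa{p,bv_+}$ of all irreducible representations, and $E_i$ sends such a function to $\pa{p,e_ibv_+}$. So $E_i$ is locally nilpotent on $R$. Define operators on $R[\lambda,\hbar]$ by
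\begin{equation}\label{e:si}
(s_ih)(\lambda)=(1+\hbar E_i)^{-\lambda_i/\hbar}h(s_i\lambda)
=\sum_{k\geq0}\frac{(-1)^k}{k!}\prod_{l=0}^{k-1}(\lambda_i+l\hbar)\ E_i^k\,h(s_i\lambda).
\end{equation}
We have $s_i\equiv1$ modulo $\lambda_i$, so $\partial_i=(1-s_i)/\lambda_i$ also acts on $R[\lambda,\hbar]$. So does $T_\nu$ for dominant $\nu$, by formula \eqref{e:shift}.

On $H$ we let $\Lambda\rtimes W$ act by
\[
y(c\,\gamma^\nu)=y(c)\,\gamma^{y\nu},\qquad T_\eta(c\,\gamma^\nu)=c(\lambda-\hbar\eta)\,\gamma^{\nu+\eta}.
\]
The operator \eqref{e:shift} commutes with the $D_i$, and it induces this $T_\eta$ on $H$.

\begin{lemma}\label{l:wall}
Let $n\geq0$ be an integer, and work modulo $\lambda_i+n\hbar$. For every $h\in\C[B_-][\lambda,\hbar]$, the function $\gamma^{-n\alpha_i}h-(1+\hbar E_i)^nh$ lies in the image of $D_i+1$.
\end{lemma}

\begin{proof}
Put $c=\gamma^{-\alpha_i}/\hbar$. By \eqref{e:sl2},
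\[
\frac{\tilde1(x_i(s)b)}{\tilde1(b)}=(1+sf_i^*)^{n-1}\exp\Big(\frac{-cs}{1+sf_i^*}\Big)=\sum_{k\geq0}\frac{(-cs)^k}{k!}(1+sf_i^*)^{n-1-k}.
\]
The terms with $k<n$ are polynomials in $s$ of degree less than $n$. So the coefficient of $s^n$ is $(-c)^n/n!$, which means that $D_i^n1=(-1)^n\gamma^{-n\alpha_i}$. Now apply the identity
\[
(D_i+1)(hg)=h\,D_ig+((1+\hbar E_i)h)\,g
\]
$n$ times to the function $h\,D_i^n1$.
\end{proof}

\begin{prop}\label{p:weyl}
For every $P$, the map $m_P$ commutes with $s_i$, both on $R[\lambda,\hbar]$ and on $H$. The natural map $R[\lambda,\hbar]\to H$ also commutes with $s_i$.
\end{prop}

\begin{proof}
Let $(h,h')$ be either a pair $(h,s_ih)$ with $h\in R[\lambda,\hbar]$, or a pair $(\gamma^\nu,\gamma^{s_i\nu})$. For all large $n$, on the hyperplane $\lambda_i=-n\hbar$ we have
\begin{equation}\label{e:cong}
h'(\lambda)\equiv\gamma^{-n\alpha_i}h(s_i\lambda)\quad\text{modulo the image of }D_i+1.
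\end{equation}
For pairs of the first kind this is Lemma~\ref{l:wall}. For the second kind, apply the lemma to the function $1$ and the integer $n-\pa{\nu,\alpha_i^\vee}$, and then apply $T_{s_i\nu}$.

Fix a generic point $(\lambda,\hbar)$ of this hyperplane, and let $M_\lambda$ be the specialisation of $M$ there. Since $s_i\lambda=\lambda+n\hbar\alpha_i$, both $s_i$ and $T_{-n\alpha_i}$ define $\OO$-linear maps $M_{s_i\lambda}\to M_\lambda$ which commute with the $\nabla_j$. Both send $1$ to $1$; for $T_{-n\alpha_i}$ this is Lemma~\ref{l:wall} with $h=1$.

As $\lambda$ is generic, the divisor classes separate the fixed points of $X$, and so they generate the specialised equivariant cohomology ring. Reducing modulo $q$, we see that monomials in the $\nabla_j$ applied to $1$ span $M_{s_i\lambda}$ over the fraction field of $\OO$. The two maps therefore coincide.

By \eqref{e:cong} and Lemma~\ref{l:exact}, the element $m_P(h')-s_im_P(h)$ vanishes on infinitely many hyperplanes. It is zero because $M$ is free over $S$. This proves the first statement. The second follows from the first and the injectivity of $m_B$.
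\end{proof}

\section{The subword formula}\label{s:B}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The nil-Coxeter algebra of $W$ has generators $\mathsf n_i$ with $\mathsf n_i^2=0$, subject to the braid relations. Let $\mathcal N$ be its quotient by the monomials $\mathsf n_i\mathsf n_j\mathsf n_i$ with $\pa{\alpha_j,\alpha_i^\vee}=-1$. The elements $\mathsf n_w$ with $w$ braid-free form a basis of $\mathcal N$.

The $\mathsf n_i$ satisfy the Serre relations of $\mathfrak g$. This is clear if $\pa{\alpha_j,\alpha_i^\vee}=0$. It holds by construction if this number is $-1$. In the remaining cases every term of the relation contains $\mathsf n_i^2$. So there is a homomorphism $U_+\to\mathcal N^\times$ with $x_i(a)\mapsto1+a\mathsf n_i$. Write it as $u\mapsto\sum_wp_w(u)\mathsf n_w$. The $p_w$ are regular functions on $U_+$, and expanding the product gives \eqref{e:billey}.

The left derivative of $p_w$ along $e_i$ is $p_{s_iw}$ if $s_iw<w$, and zero otherwise. The analogous rule holds on the right. For $w\in W^P$ it follows that $p_w$ is killed on the right by $e_j^{\pa{\kappa,\alpha_j^\vee}+1}$ for every $j\in I$. These elements generate the annihilator of $v_-$ in $U(\operatorname{Lie}U_+)$. Hence $p_w$ comes from a covector in $V^*$.

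We apply Proposition~\ref{p:crit} to the classes $A_w=\cl{p_w}=q^\kappa m_P(\hat p_w)$, for braid-free $w\in W^P$. They have degree $\ell(w)$, and $A_1=1$. Since $E_i^2\hat p_w=0$ and $\hat p_w$ does not involve $\lambda$, formula \eqref{e:si} gives $\partial_i\hat p_w=E_i\hat p_w$. So condition (2) follows from Proposition~\ref{p:weyl}.

Now let $w\neq1$. Every braid relation other than a commutation involves a forbidden pattern $i,j,i$. So all reduced words for $w$ use the same letters, and $p_w$ is a weight vector. Its weight $\beta$ has $\hgt\beta=\ell(w)$. As a covector, $p_w$ is supported on $V_{\beta-\kappa}$. By Proposition~\ref{p:expand}, the class of $\hat p_w$ in $H$ involves only those $\gamma^\nu$ with $\nu\geq\beta-\kappa$. By Lemma~\ref{l:order}, every monomial in $\Pi(A_w)$ then has degree at least
\[
\deg q^\beta=\ell(w)+\hgt w_P\beta .
\]
Being a nonzero weight of $\C[Y]$, the weight $\beta$ is a nonempty sum of positive roots outside the Levi subgroup. These roots are permuted by $w_P$, so $\hgt w_P\beta>0$. This proves (3).
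\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comin}]
Here $V$ is minuscule. Read from right to left, a reduced word for $w\in W^P$ takes $-\kappa$ to $-w\kappa$, adding one simple root at each step. Suppose that it has consecutive letters $i,j,i$, starting at the weight $\eta$. Then
\[
\pa{\eta,\alpha_i^\vee}=-1=\pa{\eta+\alpha_i+\alpha_j,\alpha_i^\vee},
\]
so $\pa{\alpha_j,\alpha_i^\vee}=-2$. Thus $w$ is braid-free. The $p_w$ are nonzero covectors supported on the distinct one-dimensional weight spaces $V_{-w\kappa}$, and these exhaust $V$. The last statement follows from Theorems~\ref{t:B} and~\ref{t:chow}.
\end{proof}

\section{The general Schubert class}\label{s:A}

\subsection{Affine divided differences}
An \emph{affine root} is a linear form $\beta^\vee+k\hbar\in S$, where $\beta^\vee$ is a coroot and $k$ is an integer. It is positive if $k>0$, or if $k=0$ and $\beta>0$. We evaluate it at $\eta\in\Lambda$ by putting $(\lambda,\hbar)=(\eta,1)$. The simple affine roots are the $\lambda_i$ and $\lambda_0=\hbar-\theta^\vee$, where $\theta^\vee$ is the highest coroot. Let $s_0\in\Lambda\rtimes W$ be the reflection in $\lambda_0$, and let $\partial_0=(1-s_0)/\lambda_0$ act on $H$.

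The operator $\partial_0$ lifts to $R[\lambda,\hbar]$. Choose $i\in I$ and $y\in W$ with $y\alpha_i^\vee=-\theta^\vee$. Then $yT_{-\omega_i}$ takes $\lambda_i$ to $\lambda_0$. Hence on $H$ we have
\begin{equation}\label{e:d0}
\partial_0=y\,w_0\,T_{-w_0\omega_i}\,w_0\,\partial_i\,T_{\omega_i}\,y\inv .
\end{equation}
Spell each Weyl group element in \eqref{e:d0} as a word in the operators \eqref{e:si}. The right hand side then acts on $R[\lambda,\hbar]$, and we call this operator $\partial_0$ too. By Proposition~\ref{p:weyl} it is compatible with $\partial_0$ on $H$.

For $\eta\in\Lambda$ let $\ell(\eta)$ be the number of positive affine roots which are negative at $\eta$. It is the sum over $\beta>0$ of
\begin{equation}\label{e:length}
\begin{cases}-\pa{\eta,\beta^\vee}&\text{if }\pa{\eta,\beta^\vee}\leq0,\\ \pa{\eta,\beta^\vee}-1&\text{if }\pa{\eta,\beta^\vee}>0.\end{cases}
\end{equation}
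We can write $\eta=s_{j_1}\cdots s_{j_L}\eta_0$, with $j_k\in I\cup\{0\}$, $L=\ell(\eta)$ and $\ell(\eta_0)=0$. The weight $\eta_0$ is then zero or dominant minuscule. In $H$ define
\[
\xi_\eta=\partial_{j_1}\cdots\partial_{j_L}\gamma^{\eta_0}=\sum_\nu c^\eta_\nu\,\gamma^\nu .
\]
Expanding the product gives
\begin{equation}\label{e:c}
c^\eta_\nu=\sum_{\epsilon}\ \prod_{k=1}^L\frac{(-1)^{\epsilon_k}}{s_{j_1}^{\epsilon_1}\cdots s_{j_{k-1}}^{\epsilon_{k-1}}(\lambda_{j_k})},
\end{equation}
where $\epsilon\in\{0,1\}^L$ runs over the solutions of $s_{j_1}^{\epsilon_1}\cdots s_{j_L}^{\epsilon_L}\eta_0=\nu$. We use the following standard facts about the nil-Hecke ring \cite{KK} and the Bruhat order \cite{Lus}.
\begin{enumerate}
\item[(a)] The element $\xi_\eta$ does not depend on the word. We have $\partial_i\xi_\eta=\xi_{s_i\eta}$ if $\lambda_i(\eta)>0$, and $\partial_i\xi_\eta=0$ otherwise.
\item[(b)] If $c^\eta_\nu\neq0$ then $\nu$ is below $\eta$ in the Bruhat order, so that $\nu=\eta$ or $\ell(\nu)<\ell(\eta)$. Also $c_\eta^\eta=\prod_a(-a)\inv$, where $a$ runs over the positive affine roots with $a(\eta)<0$.
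\item[(c)] The elements below $-\kappa$ in the Bruhat order are the weights of $V$.
\end{enumerate}

Here is the precise form of Theorem~\ref{t:A}.

\begin{theo}\label{t:precise}
Let $w\in W^P$, and write $-w\kappa=s_{j_1}\cdots s_{j_L}\eta_0$ as above. Then
\begin{equation}\label{e:closed}
\sigma_w=\cl{\,q^\kappa\,\partial_{j_1}\cdots\partial_{j_L}\gamma^{\eta_0}\,},
\end{equation}
where the operators act on $R[\lambda,\hbar]$ by \eqref{e:si} and \eqref{e:d0}. Moreover the linear system
\begin{equation}\label{e:system}
\pa{P_w,\mathbf v_\nu}=c^{-w\kappa}_\nu\qquad(\nu\text{ a weight of }V),
\end{equation}
with coefficients \eqref{e:vnu} and \eqref{e:c}, has a solution $P_w\in V^*\otimes S$. Every such solution satisfies $\cl{P_w}=\sigma_w$.
\end{theo}

\subsection{Solving the linear system}
Let $\mathfrak g^f$ be the centraliser of the principal nilpotent $f$. Ginzburg's theorem \cite[Theorem 1.5]{Gin} identifies $U(\mathfrak g^f)v_+$ with the cohomology of the affine Schubert variety attached to $V$. We need only the consequence that
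\begin{equation}\label{e:ginz}
\dim U(\mathfrak g^f)v_+=r,\quad\text{where $r$ is the number of distinct weights of $V$.}
\end{equation}
Let $V'\subset V^*$ be a complement, graded by height, to the annihilator of $U(\mathfrak g^f)v_+$.

\begin{lemma}\label{l:solve}
The system \eqref{e:system} has a unique solution in $V'\otimes S$. This solution is homogeneous.
\end{lemma}

\begin{proof}
The system says that $\hat P_w=\xi_{-w\kappa}$ in $H$, by Proposition~\ref{p:expand} and facts (b) and (c). We can test this equality with the injective map $m_B$. So in this proof $\Xc$, $\W$ and $M$ are those of the full flag variety, while $V$ is unchanged.

We claim that $p\mapsto m_B(\hat p)$ embeds $V'$ in $M/(\lambda,\hbar)M$, which is the non-equivariant Jacobi ring. For $x\in\operatorname{Lie}U_+$, differentiating \eqref{e:gauss} along $u\mapsto\exp(sx)u$ shows that the derivative of $\W$ is
\[
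(f,x)-(f,\operatorname{Ad}(b\inv)x).
\]
So every $b\in\exp(\mathfrak g^f)$ lying in the open cell $B_+\dot w_0B_+$ is a critical point of $\W$, for some value of $q$. Such $b$ are dense in $\exp(\mathfrak g^f)$, since $\exp(f)$ is one of them. If $\hat p$ is zero in the Jacobi ring, it therefore vanishes on $\exp(\mathfrak g^f)$. Then $p$ annihilates $U(\mathfrak g^f)v_+$, and the claim follows.

If $p$ is supported on $V_\eta$, then $m_B(\hat p)$ is homogeneous of degree $\hgt(\eta-\mu)$. A homogeneous basis of $V'$ thus gives $r$ homogeneous elements of the graded free $S$-module $M$ which are independent modulo $(\lambda,\hbar)$. They lie in a graded free summand of finite rank. By Nakayama's lemma they form a basis of a direct summand $M'$ of $M$.

By Proposition~\ref{p:expand}, $M'$ lies in the $K$-span of the $r$ elements $m_B(\gamma^\nu)$ with $\nu$ a weight of $V$. Being a direct summand of rank $r$, it is the intersection of this span with $M$. The element $m_B(\xi_{-w\kappa})$ belongs to the span, by (b) and (c). It belongs to $M$, because $\xi_{-w\kappa}$ is the class of a function in $R[\lambda,\hbar]$. So it lies in $M'$. It is homogeneous of degree $-\ell(-w\kappa)$, which gives the last assertion.
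\end{proof}

\subsection{Proof of Theorem~\ref{t:precise}}
Return to the given $P$, and put
\begin{equation}\label{e:loc}
A_w=q^\kappa m_P(\xi_{-w\kappa})=q^\kappa\sum_\nu c_\nu^{-w\kappa}\,\cl{\gamma^\nu}.
\end{equation}
The right hand side of \eqref{e:closed} equals $A_w$, so $A_w\in M$. By \eqref{e:hat} we also have $\cl{P_w}=A_w$ for every solution of \eqref{e:system}. It remains to check the hypotheses of Proposition~\ref{p:crit} with $\mathcal S=W^P$.

By \eqref{e:length},
\begin{equation}\label{e:lw}
\ell(-w\kappa)=\deg q^\kappa-\ell(w).
\end{equation}
So $A_w$ has degree $\ell(w)$. We have $\lambda_i(-w\kappa)>0$ exactly when $s_iw<w$. Hence condition (2) follows from (a) and Proposition~\ref{p:weyl}.

For condition (3), let $w\neq1$. By Lemma~\ref{l:order} it suffices to show that $\deg q^{\kappa+\nu}>\ell(w)$ whenever $c_\nu^{-w\kappa}\neq0$. Comparing \eqref{e:deg} with \eqref{e:length} term by term gives $\deg q^\nu\geq-\ell(\nu)$. If $\nu\neq-w\kappa$, then (b) and \eqref{e:lw} give
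\[
\deg q^{\kappa+\nu}\geq\deg q^\kappa-\ell(\nu)>\ell(w).
\]
If $\nu=-w\kappa$, then
\[
\deg q^{\kappa+\nu}=\hgt(\kappa-w\kappa)+\hgt(\kappa-w_Pw\kappa).
\]
The first term is the sum of the positive integers $\pa{\kappa,\beta^\vee}$ over the $\ell(w)$ inversions $\beta$ of $w$. The second is positive because $w_Pw\kappa\neq\kappa$. This proves (3).

Finally we check that $A_1=1$. Let $v_\pm^*$ be the weight covectors dual to $v_\pm$. The solution $P_1$ in Lemma~\ref{l:solve} has degree $-\ell(-\kappa)=\hgt(-\kappa-\mu)$, which is the least degree occurring in $V^*\otimes S$. So $P_1=c\,v_-^*$ for a constant $c$, and $A_1=c$. The vector $\mathbf v_{-\kappa}$ has the form $\varepsilon v_-$ with $\varepsilon\in K$, and \eqref{e:system} gives $c\,\varepsilon=c_{-\kappa}^{-\kappa}$.

To find $\varepsilon$, choose a reduced word $(k_1,\dots,k_n)$ for $w_0$. Apply $s_{k_1}\cdots s_{k_n}$, defined by \eqref{e:si}, to the function $\gamma^\mu=\hat v_+^*$. The result is $\hat p$ for some $p\in V^*\otimes S$, and its class in $H$ is $\gamma^{-\kappa}$ by Proposition~\ref{p:weyl}. So $\varepsilon\pa{p,v_-}=1$ by Proposition~\ref{p:expand}, and
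\[
c=c^{-\kappa}_{-\kappa}\,\pa{p,v_-}.
\]
We evaluate this constant at $\hbar=0$. Put $\beta_l^\vee=s_{k_1}\cdots s_{k_{l-1}}\alpha_{k_l}^\vee$, viewed as a linear form in $\lambda$. By \eqref{e:si} and the monomial formula for the corner minor \cite{BZ},
\[
\pa{p,v_-}=\pa{v_+^*,\,x_{k_n}(-\beta_n^\vee)\cdots x_{k_1}(-\beta_1^\vee)v_-}=\prod_{\beta>0}(-\beta^\vee)^{\pa{\kappa,\beta^\vee}} .
\]
By (b), $c^{-\kappa}_{-\kappa}$ is the inverse of this product at $\hbar=0$. Hence $c=1$. \qed

\section{Flat sections}\label{s:flat}

We recall that the Lusztig torus is open in $\Xc$, and that on it $\omega$ is a constant multiple of $\bigwedge_kda_k/a_k$; see \cite[Section 7]{Rie08} and \cite[Section 6]{LT}.

A point $u$ of the torus lies in $B_-\dot w^PB_-$. So $u\dot z=bn$ with $n\in U_+\cap\dot z\inv U_-\dot z$, and $e_i^*(n)=0$ whenever $z\alpha_i>0$. Replacing $u\dot z$ by $ut\dot z$ multiplies $e_i^*(n)$ by $q^{-z\alpha_i}$. If $z\alpha_i<0$, this factor is one of the $q_j$. Thus $\W=\sum_ka_k+\sum_jq_jF_j$, as stated in the introduction.

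\begin{proof}[Proof of Corollary~\ref{c:desc}]
Set $\lambda=0$. Expand $\CT(\varphi\,e^{\W/\hbar})$ in powers of $q$; each coefficient is a finite sum. This expression vanishes on exact elements, so it defines a functional $\Pi'$ on $\GG\cong M$, and $\Pi'$ satisfies \eqref{e:Pi}.

By Theorem~\ref{t:A}, $\Pi'(\sigma_w)=\CT(P_w\,e^{\W/\hbar})$ is a power series in $q$. Since $P_w$ is a polynomial in the $a_k$, its value at $q=0$ is $P_w(1)=\pa{P_w,v_-}$. The equation for $\nu=-\kappa$ in \eqref{e:system}, together with (b), shows that this is $0$ for $w\neq1$. For $w=1$ it is $1$, since $c=1$ above. So $\Pi'$ and $\Pi$ have the same initial term, and $\Pi'=\Pi$ by \eqref{e:rec}.

Now compare coefficients of $q^d$ and put $\hbar=1$. For dimension reasons only the stated power of $\psi$ contributes to $\pi_d(\sigma_w)$. The same argument applies to $p_w$ for braid-free $w$.
\end{proof}

\section{The mirror to the flag variety of $\C^3$}

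This is the smallest example with a Schubert class which is not braid-free.

\medskip
\noindent{\bf The superpotential.} Here $G=SL_3$. Write $u=x_1(a)x_2(b)x_1(c)$, so that $u_{12}=a+c$, $u_{23}=b$ and $u_{13}=ab$. From \eqref{e:gauss},
\[
\W=u_{12}+u_{23}+q_1\frac{u_{23}}{u_{12}u_{23}-u_{13}}+q_2\frac{u_{12}}{u_{13}}=a+b+c+\frac{q_1}c+q_2\frac{a+c}{ab}.
\]

\medskip
\noindent{\bf The braid-free classes.} Theorem~\ref{t:B} gives
\[
\sigma_{s_1}=\cl{a+c},\qquad\sigma_{s_2}=\cl b,\qquad\sigma_{s_1s_2}=\cl{ab},\qquad\sigma_{s_2s_1}=\cl{bc}.
\]

\medskip
\noindent{\bf The point class.} For $w_0$ the subword sum is $abc$, which is not a regular function on $U_+$. Instead we have
\[
\sigma_{w_0}=\cl{\,u_{13}(u_{12}-\lambda_1+\hbar)\,}.
\]
This is a linear form in the Pl\"ucker coordinates of $G/B_-\subset\PP(\mathfrak{sl}_3)$. To check the formula, note that $E_1=\partial_{u_{12}}+u_{23}\partial_{u_{13}}$ and $E_2=\partial_{u_{23}}$. By \eqref{e:si}, the operator $\partial_1$ sends our function to $u_{12}u_{23}-u_{13}=bc$, and $\partial_2$ sends it to $u_{13}=ab$. All its terms have weight at least $\alpha_1+\alpha_2$, and $\deg q_1q_2=4>3$. So Proposition~\ref{p:crit} applies, exactly as in Section~\ref{s:B}.

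\medskip
\noindent{\bf A Gromov--Witten invariant.} The constant term formula in degree $(1,1)$ gives
\[
\pa{\pt,\pt}_{0,2,(1,1)}=\CT\Big(ab\,(a+c+1)\,\frac{a+c}{abc}\,e^{a+b+c}\Big)=1 .
\]
The whole contribution comes from the term $\hbar\,u_{13}$. That term is invisible in the Jacobi ring, so a Giambelli formula for the quantum cohomology ring alone would not give the correct flat section.

\end{document}
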